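\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\begin{document}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\def\cov{{\rm cov}}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\title{A short proof of the spherical covariance representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the covariance representation of Bobkov
and Duggal for the uniform distribution on the Euclidean sphere. It consists
of a rotation along a random great circle and one application of
the divergence theorem. Gaussian measures are not involved, and the circle is
covered by the same argument. The bounds on the total mass of the mixing
measure reduce to a pointwise inequality. The construction also yields
simple formulas for this mass and for the mixing density.
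\end{abstract}

\maketitle

\section{{\bf Introduction}}

\vskip2mm
\noindent
Write $\gamma_n$ for the standard Gaussian measure on $\R^n$, and
$$
\cov_\mu(f,g) = \int fg\,d\mu - \int f\,d\mu \int g\,d\mu
$$
for the covariance under a probability measure $\mu$. Gaussian
covariances can be recovered from gradients taken at two coupled points:
\be
\cov_{\gamma_n}(f,g) = \int_{\R^n}\int_{\R^n}
\left<\nabla f(x),\nabla g(y)\right> d\pi_n(x,y),
\en
where $\pi_n$ is a probability measure with both marginals equal to $\gamma_n$.
This identity goes back to Houdr\'e and P\'erez-Abreu \cite{H-P} and
Ledoux \cite{L}. Its formulation through a mixing measure is due to Bobkov,
G\"otze and Houdr\'e \cite{B-G-H}, who applied it to deviation inequalities.

Bobkov and Duggal \cite{B-D} found a counterpart of (1.1) for the uniform
probability measure $\sigma_{n-1}$ on the unit sphere $\S^{n-1} \subset \R^n$.
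It involves the spherical gradient $\nabla_\S f(x)$, that is, the vector
in the hyperplane $x^\bot$ which represents the differential of $f$ at $x$.
Their main result is the following.

\vskip5mm
{\bf Theorem 1.1.} {\sl For every $n \geq 2$, one can find a constant $c_n > 0$
and a probability measure $\mu_n$ on $\S^{n-1} \times \S^{n-1}$, both of whose
marginals are $\sigma_{n-1}$, such that the measure $\nu_n = c_n\mu_n$ satisfies
\be
\cov_{\sigma_{n-1}}(f,g) = \int_{\S^{n-1}}\int_{\S^{n-1}}
\left<\nabla_\S f(x),\nabla_\S g(y)\right> d\nu_n(x,y)
\en
whenever $f,g \in C^1(\S^{n-1})$. If $n \geq 3$, then
\be
\frac{1}{n-1} < c_n < \frac{1}{n-2}.
\en
}

\vskip2mm
The proof in \cite{B-D}, which is the only earlier one known to us, rests on
(1.1). That identity is extended by approximation to functions which may be
singular at the origin, and is applied to the 0-homogeneous extensions of $f$
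and $g$. The density of $\pi_n$ is then integrated over two radial variables.
The lower bound in (1.3) needs a further argument, based on the Poincar\'e
inequality or on linear test functions. For $n=2$ the gradients of
the extensions are not square integrable, so the circle is treated separately,
with $\ep$-homogeneous extensions, kernel estimates and a passage to the limit.

Here we prove Theorem 1.1 directly. The correlation of $f$ and $g$ at two random
points at angle $\theta$ is differentiated in $\theta$, which produces the
gradient of $f$. The result is an average over a parallel of the sphere.
The divergence theorem in the flat disc spanned by this parallel produces
the gradient of $g$. Integrating in $\theta$, we obtain (1.2) with
$$
c_n = \frac{1}{n-1}\,\E\,\frac{1}{|Z|}
$$
for an explicit random point $Z$ of the unit ball. Both bounds in (1.3) come from
$\rho < |Z| < 1$, where $\rho$ is the norm of a uniform point in the unit ball
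of $\R^{n-1}$.

The separate ingredients are familiar. Differentiation along a
measure-preserving rotation is the device of Maurey and Pisier in Gauss
space \cite{P}; see \cite{B-V} for extensions to other measures.
The divergence theorem is used in the form (2.2) below, which is a standard tool
in gradient estimation, cf. Flaxman, Kalai and McMahan \cite{F-K-M}.
From \cite{B-D} we borrow the 0-homogeneous extension and the use of
rotational invariance to identify the marginals. None of the results
of \cite{B-D} enters the proof.

The measure that we construct turns out to be the one in \cite{B-D}, where its
density is given as a triple integral. Our description makes it easier to compute.

\vskip5mm
{\bf Proposition 1.2.} {\sl The measure $\nu_n$ constructed below has a positive
density $\psi_n(\left<x,y\right>)$ with respect to
$\sigma_{n-1} \otimes \sigma_{n-1}$, where, for $|\alpha| < 1$ and $|t| < 1$,
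\be
\psi_n(\alpha) = \int_0^1 r^{n-2}\,h_n(r\alpha)\,dr, \qquad
h_n(t) = (1-t^2)^{-\frac{n-1}{2}} \int_{-1}^t (1-s^2)^{\frac{n-3}{2}}\,ds.
\en
For all $n \geq 2$, its total mass satisfies
\be
c_n = \int_0^\infty \frac{s\,ds}{(\cosh s)^{n-1}} \, < \, \frac{1}{n - 5/3}.
\en
}

\vskip2mm
The proof of Theorem 1.1 is contained in Sections 2-3. The last section
is a complement and is not needed for it. The sections are:

\vskip5mm
1. Introduction

2. Interpolation along great circles

3. Proof of Theorem 1.1

4. Density and mass of the mixing measure

\vskip5mm
\section{{\bf Interpolation along great circles}}

\vskip2mm
\noindent
Let $X$ and $U$ be the first two columns of a Haar distributed orthogonal
$n \times n$ matrix. Thus $X$ has law $\sigma_{n-1}$ and, given $X$, the vector $U$
is uniform on the unit sphere of $X^\bot$ (a two-point set if $n=2$).
Let $\rho$ be independent of $(X,U)$, with density $(n-1)\,r^{n-2}$ on $(0,1)$.
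Then, given $X$, the vector $\rho U$ is uniform in the unit ball of $X^\bot$. Put
$$
X_\theta = X\cos\theta + U\sin\theta, \qquad
Z_\theta = X\cos\theta + \rho\, U\sin\theta.
$$
Given $X$, the point $X_\theta$ is uniform on a parallel with pole $X$, and
$Z_\theta$ is uniform in the flat disc bounded by this parallel.

Fix $f,g \in C^1(\S^{n-1})$. The function $v(z) = g(z/|z|)$ is $C^1$-smooth
away from the origin and, by the chain rule,
\be
\nabla v(z) = \frac{1}{|z|}\,\nabla_\S g\Big(\frac{z}{|z|}\Big).
\en

\vskip2mm
{\bf Lemma 2.1.} {\sl The function $F(\theta) = \E\,f(X)\,g(X_\theta)$ is
continuously differentiable, and for $\theta \in (0,\pi)$, $\theta \neq \pi/2$,
$$
F'(\theta) = -\frac{\sin\theta}{n-1}\
\E \left<\nabla_\S f(X),\nabla v(Z_\theta)\right>.
$$
}

{\bf Proof.} Haar measure is preserved when the first two columns are rotated
in their plane. Hence $(X,X_{\theta+\ep})$ and $(X_{-\ep},X_\theta)$ have the same
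law, and $F(\theta+\ep) = \E\,f(X_{-\ep})\,g(X_\theta)$. Differentiation at
$\ep = 0$ gives
$$
F'(\theta) = -\,\E \left<\nabla_\S f(X),U\right> g(X_\theta),
$$
which is continuous in $\theta$.

Now condition on $X = x$. The unit ball of $x^\bot$ has dimension $n-1$, so its
volume is $\frac{1}{n-1}$ times the area of its boundary. Therefore, for any
$a \in x^\bot$ and $\varphi \in C^1(x^\bot)$, the divergence theorem for
the field $\varphi\, a$ reads
\be
\E\big[\left<a,U\right>\varphi(U)\,\big|\,X=x\big] =
\frac{1}{n-1}\ \E\big[\left<a,\nabla\varphi(\rho U)\right>\big|\,X=x\big].
\en
(For $n=2$ this is the fundamental theorem of calculus on $[-1,1]$.) Take
$$
a = \nabla_\S f(x), \qquad \varphi(w) = v(x\cos\theta + w\sin\theta).
$$
This $\varphi$ is $C^1$-smooth on $x^\bot$, because $\cos\theta \neq 0$.
Moreover, $\varphi(U) = g(X_\theta)$ and
$\left<a,\nabla\varphi(\rho U)\right> = \sin\theta \left<a,\nabla v(Z_\theta)\right>$.
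Averaging (2.2) over $x$ completes the proof.
\qed

\vskip5mm
\section{{\bf Proof of Theorem 1.1}}

\vskip2mm
\noindent
Let $\Theta \in [0,\pi]$ be distributed as the angle between a fixed point
and a uniform point of the sphere, and let it be independent of $(X,U)$.
Given $X$, the pair $(\Theta,U)$ is distributed as the polar coordinates of
a uniform point with respect to the pole $X$. So $X_\Theta$ is uniform and
independent of $X$, and
\be
\cov_{\sigma_{n-1}}(f,g) = F(0) - \E\,F(\Theta) =
-\int_0^\pi F'(\theta)\,\P\{\Theta > \theta\}\,d\theta.
\en

The function $q(\theta) = \P\{\Theta > \theta\}\,\sin\theta$ is a probability
density on $(0,\pi)$, since its integral equals $\E\,(1 - \cos\Theta) = 1$.
Let $\tau$ have density $q$ and be independent of $(X,U,\rho)$. Set $Z = Z_\tau$.
Then
\be
|Z|^2 = \cos^2\tau + \rho^2\sin^2\tau, \qquad {\rm so \ that} \quad
\rho < |Z| < 1 \ \ {\rm a.s.}
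\en

Define a positive measure on the Borel sets of $\S^{n-1} \times \S^{n-1}$ by
\be
\nu_n(A) = \frac{1}{n-1}\ \E\,\bigg[\frac{1}{|Z|}\
1_A\Big(X,\frac{Z}{|Z|}\Big)\bigg].
\en
Its total mass is $c_n = \frac{1}{n-1}\,\E\,|Z|^{-1}$. For $n \geq 3$ we have
$\E\,\rho^{-1} = \frac{n-1}{n-2}$, so (3.2) gives (1.3). For $n=2$ the mass is
finite too: from $|Z| \geq \max(\rho,|\cos\tau|)$ and $q(\theta) \leq \sin\theta$
we get
$$
c_2 \leq \E\,\rho^{-1/2}\ \E\,|\cos\tau|^{-1/2} < \infty.
$$

The law of $(X,Z)$ does not change when the same orthogonal map is applied to both
vectors. Hence both marginals of $\mu_n = \nu_n/c_n$ are orthogonally invariant
probability measures, and so they are equal to $\sigma_{n-1}$.

Finally, insert Lemma 2.1 in (3.1). Since $|\nabla v(Z)| \leq |Z|^{-1}\max|\nabla_\S g|$
is integrable, Fubini's theorem applies and gives
\be
\cov_{\sigma_{n-1}}(f,g) = \frac{1}{n-1}\
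\E \left<\nabla_\S f(X),\nabla v(Z)\right>.
\en
By (2.1) and (3.3), this is (1.2).
\qed

\vskip5mm
{\bf Remark 3.1.} The same argument proves (3.4) for any $C^1$-smooth extension $v$
of $g$ to $\R^n$. In this form the identity carries the optimal Poincar\'e constant
$\frac{1}{n-1}$. The excess of $c_n$ over this value comes only from projecting
$Z$ back onto the sphere.

\vskip5mm
\section{{\bf Density and mass of the mixing measure}}

\vskip2mm
\noindent
Denote by $\omega_k$ the surface area of $\S^k$, with $\omega_0 = 2$. The angle
$\Theta$ has density $\frac{\omega_{n-2}}{\omega_{n-1}}\,(\sin\theta)^{n-2}$.
Hence the random variable $T = \cos\tau = \left<X,Z\right>$ has density
$$
R(t) = \P\{\cos\Theta < t\} = \frac{\omega_{n-2}}{\omega_{n-1}}
\int_{-1}^t (1-s^2)^{\frac{n-3}{2}}\,ds, \qquad |t| < 1.
$$

\vskip2mm
{\bf Proof of Proposition 1.2.} Given $X = x$ and $T = t$, the point $Z$ is uniform
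in the section $\{\left<x,z\right> = t\}$ of the unit ball, whose
$(n-1)$-dimensional volume is $\frac{\omega_{n-2}}{n-1}\,(1-t^2)^{(n-1)/2}$.
Dividing $R(t)$ by this volume, we find that, given $X = x$, the vector $Z$ has density
$$
\frac{n-1}{\omega_{n-1}}\,h_n(\left<x,z\right>), \qquad |z| < 1.
$$
Substituting this in (3.3) and writing $z = ry$,
$dz = \omega_{n-1}\,r^{n-1}\,dr\,d\sigma_{n-1}(y)$, we obtain (1.4).

Next, $R(t) + R(-t) = 1$, so $|T|$ is uniform on $(0,1)$. By (3.2),
$$
c_n = \int_0^1 r^{n-2}\,\bigg[\int_0^1 \frac{dt}{\sqrt{r^2 + (1-r^2)\,t^2}}\bigg]\,dr.
$$
For $r = 1/\cosh s$ the inner integral equals $s \coth s$, and this change of
variable gives the equality in (1.5). For the bound we use Lazarevi\'c's inequality
$$
s < \sinh s\,(\cosh s)^{-1/3}, \qquad s > 0.
$$
It holds because both sides vanish at zero, while the derivative of the right-hand
side is $\frac{2}{3}\,(\cosh s)^{2/3} + \frac{1}{3}\,(\cosh s)^{-4/3} > 1$,
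by the arithmetic-geometric mean inequality. With $u = \cosh s$, it yields
$$
c_n < \int_1^\infty u^{-(n - 2/3)}\,du = \frac{1}{n - 5/3}.
$$
\qed

\vskip5mm
{\bf Example.} In the two lowest dimensions,
$h_2(t) = (\frac{\pi}{2} + \arcsin t)/\sqrt{1-t^2}$ and $h_3(t) = 1/(1-t)$. Hence
$$
\psi_2(\alpha) = \frac{(\pi + \arcsin\alpha)\,\arcsin\alpha}{2\alpha}, \qquad
\psi_3(\alpha) = \frac{-\log(1-\alpha) - \alpha}{\alpha^2}, \qquad c_3 = \log 2.
$$
The first formula agrees with the one obtained in \cite{B-D}, Proposition 19.1, by
means of periodic H\"offding kernels. (Numbers refer to the arXiv version of that paper.)

\vskip5mm
{\bf Remark 4.1.} The function $(1-t)^{(n-1)/2}\,h_n(t)$ is continuous and positive
on $(-1,1)$, with finite positive limits at both endpoints. So, within factors
depending on $n$, $\psi_n(\alpha)$ is comparable to
$$
\int_0^1 r^{n-2}\,(1 - r\alpha)^{-\frac{n-1}{2}}\,dr.
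$$
As $\alpha \rightarrow 1$, this integral is of order $(1-\alpha)^{-(n-3)/2}$ for
$n \geq 4$, and of order $\log\frac{1}{1-\alpha}$ for $n=3$. This recovers
the behaviour near the diagonal established in \cite{B-D}, Proposition 5.3.

\vskip5mm
{\bf Remark 4.2.} Let us check that $\nu_n$ coincides with the measure of \cite{B-D}
in every dimension. The density given there in (4.3) is
$$
\frac{1}{2^{n-2}\,\Gamma(\frac{n}{2})^2} \int_0^1 (1-t^2)^{\frac{n-2}{2}}
\int_0^\infty\!\!\int_0^\infty e^{-\frac{r^2 + r'^2}{2} + rr't\alpha}\,
(rr')^{n-2}\,dr\,dr'\,dt.
$$
Expand $e^{rr't\alpha}$ in powers of $\alpha$, $|\alpha| < 1$. After evaluating
the beta and gamma integrals and applying the duplication formula to $k!$, this becomes
\be
\sum_{k=0}^\infty \frac{b_k\,\alpha^k}{n+k-1}, \qquad
b_k = \frac{\sqrt{\pi}\ \Gamma(\frac{n+k-1}{2})}
{2\,\Gamma(\frac{n}{2})\,\Gamma(\frac{k}{2}+1)}.
\en
Here $b_0 = h_n(0)$, $b_1 = 1$ and $(k+2)\,b_{k+2} = (n+k-1)\,b_k$.
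The function $h_n$ is analytic in the unit disc and satisfies
$(1-t^2)\,h_n'(t) = (n-1)\,t\,h_n(t) + 1$, which imposes the same relations on its
Taylor coefficients. Thus $h_n(t) = \sum_k b_k t^k$, and (1.4) is equal to (4.1).

\vskip5mm
\end{document}
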